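\documentclass{amsart}

\usepackage{amssymb,enumerate}
\usepackage[plain]{algorithm}
\usepackage{algorithmic}
\algsetup{indent=2em}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\sd}{\dot{s}}
\newcommand{\wdot}{\dot{w}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PGO}{PGO}

\title[Computing in reductive groups with small matrices]
{Computing in reductive algebraic groups\\ with small matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

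\begin{abstract}
Cohen, Haller, and Murray showed that arithmetic in a split reductive group
takes a number of field operations at most cubic in the rank.
We give a short proof, valid for every field and every isogeny type.
An element is stored as a small projective matrix together with the monomial
factor of its Bruhat decomposition.
Multiplication then reduces to Gaussian elimination and an identity
in~$\SL_2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}
A connected reductive group over a field is \emph{split of rank $n$} if one of
its maximal tori is isomorphic, over that field, to $\mathbb{G}_m^n$.
If the group has a faithful representation of degree $O(n)$, its elements can
be multiplied as matrices in cubic time.
In general there is no such representation: the spin groups, for example, need
exponential degree.
Cohen, Murray, and Taylor \cite{CMT} obtained polynomial-time algorithms for
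all split reductive groups by working in the Steinberg presentation (see also
\cite{Casselman}).
Cohen, Haller, and Murray \cite[Theorem~1.1]{CHM} then proved that $O(n^2)$
field operations suffice to compare elements in normal form, and $O(n^3)$ to
multiply or invert them.
We reprove their theorem in the following form:

\begin{Thm}\label{T-main}
Suppose that $G$ is a split reductive group of rank $n$ and semisimple rank
$\ell$ over a field\/ $\F$ with effective arithmetic and equality testing.
Then the elements of $G(\F)$ have a normal form in which equality is decided
with $O(n+\ell^2)$ field operations, and products and inverses are computed
with $O(n+\ell^3)$ field operations.
The implied constants are absolute.
\end{Thm}

\noindent Since $\ell\le n$, this contains the bounds just quoted.
For $\ell\ge1$ it also contains the finer bound $O(n\ell^2)$ of
\cite[Section~6]{CHM}.

The proof in \cite{CHM} keeps the unipotent factors of the Bruhat
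decomposition as words in root elements.
It derives coordinate formulas for their products and inverses in each of the
four classical types, and uses symbolic collection in the exceptional types.
It then builds two separation procedures and feeds them to the algorithms of
\cite{CMT}.
We avoid all of this by changing the normal form.
A projective representation of degree $O(\ell)$ determines an element up to
the centre, and the monomial factor of the Bruhat decomposition removes the
ambiguity.
So the only thing that matrix arithmetic does not provide is the monomial
factor of a product.
This depends only on a double coset, and in computing it we may discard every
unipotent element that reaches either end of the product.
No commutator relations or structure constants are needed, and a single loop
serves all types.

The ingredients are not new.
Describing an element of a central extension by its image together with a lift
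of its monomial factor is Matsumoto's device for constructing such extensions
\cite{Matsumoto} (see also \cite[\S12]{Milnor}).
The step in our loop is the usual rank-one step in the proof of the Bruhat
decomposition, which is used algorithmically in \cite{CMT}.
The idea of making each step cost $O(\ell)$ by way of the natural
representations of the classical groups comes from \cite{CHM}.
Row reduction in groups of Lie type is developed in \cite{CMT} and, for
symplectic and orthogonal matrices, in \cite{BMSS}.
Our contribution is to use Matsumoto's pairs as the normal form, and to show
how little then remains to be proved.

Section~\ref{S-mat} describes the matrices, and Section~\ref{S-norm} the
storage of monomial factors.
Theorem~\ref{T-main} is proved in Section~\ref{S-analysis}.
Section~\ref{S-conv}, which is not needed for the proof, transfers the bounds
to words in Bruhat form.

\section{Reductive groups and matrices}\label{S-mat}
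An \emph{operation} is an addition, subtraction, multiplication, division, or
equality test in $\F$.
Bookkeeping steps on integers of absolute value $O(n^2)$ are counted as
operations too.
Our algorithms consult $O(\ell^2)$ constants that depend only on $G$; these
are fixed in Propositions~\ref{P-mat} and~\ref{P-char}.

Fix a split maximal torus of $G$ and a base $\al_1,\dots,\al_\ell$ of the root
system $\Phi$, with positive roots $\Phi^+$.
There are $O(\ell^2)$ roots, and their heights are $O(\ell)$ in absolute
value.
Write $T$, $N$, $U$, and $U^-$ for the groups of $\F$-points of the torus, its
normaliser, and the positive and negative maximal unipotent subgroups.
The Weyl group $W=N/T$ has simple reflections $s_1,\dots,s_\ell$.
Choose parametrisations $x_\al$ of the root subgroups $X_\al$, abbreviating
$x_{\pm\al_i}$ to $x_{\pm i}$, such that for each $i$ there is a homomorphism
$\SL_2\to G$ with
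$$
  \begin{pmatrix}1&a\\0&1\end{pmatrix}\mapsto x_i(a),\qquad
  \begin{pmatrix}1&0\\a&1\end{pmatrix}\mapsto x_{-i}(a),\qquad
  \begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}\mapsto \al_i^\vee(c).
$$
Then $\sd_i=x_i(1)x_{-i}(-1)x_i(1)$ represents $s_i$ in $N$.
Multiplying $2\times2$ matrices gives $\sd_i^2=\al_i^\vee(-1)$ and
\begin{equation}\label{E-sl2}
  x_i(a)\,\sd_i = x_{-i}(a^{-1})\,\al_i^\vee(-a)\,x_i(-a^{-1})
  \qquad (a\ne0).
\end{equation}

We use the following standard facts (see \cite[Chapters~8, 9, and~16]{Springer}
or \cite[Chapter~21]{Milne}).
\begin{enumerate}[(F1)]
\item For any ordering of $\Phi^+$, each element of $U$ is uniquely a product
$\prod_{\be\in\Phi^+}x_\be(a_\be)$.
If $m\in N$ has image $w\in W$, then $mX_\al m^{-1}=X_{w\al}$.
The reflection $s_i$ permutes $\Phi^+\setminus\{\al_i\}$.
\item If $w=s_{i_1}\cdots s_{i_k}$ is a reduced expression, then
$k\le|\Phi^+|$, and $\wdot=\sd_{i_1}\cdots\sd_{i_k}$ depends only on $w$.
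The element $ws_i$ is longer than $w$ if $w\al_i>0$, and shorter otherwise.
\item (Bruhat decomposition.) Each $g\in G(\F)$ lies in $UmU$ for exactly one
$m\in N$.
\end{enumerate}
We call the element $m$ in (F3) the \emph{monomial factor} of $g$ and denote
it by $\nu(g)$.

Given a homomorphism $\rho:G(\F)\to\prod_j\PGL_{d_j}(\F)$, a \emph{matrix for
$g$} is a block diagonal matrix of degree $d=\sum_jd_j$ that represents
$\rho(g)$.
It is unique up to a scalar in each block.
Let $[g]$ be the matrix for $g$ in which the first nonzero entry of the top
row of each block is $1$.

\begin{Prop}\label{P-mat}
There is such a homomorphism with $d=O(\ell)$ and with kernel contained in
$T$, which has the following properties.
\begin{enumerate}[\rm(a)]
\item The matrix $[g]$ is diagonal for $g\in T$, upper unitriangular for
$g\in U$, and lower unitriangular for $g\in U^-$.
\item For each root $\al$, the matrix $[x_\al(a)]-I$ has $O(1)$ nonzero
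entries, each of the form $ca^k$ with $c$ constant and $k\le3$.
\item For each $\al\in\Phi^+$ there are a position $(p,q)$ and a constant
$c\ne0$ such that, in any ordering, the $(p,q)$ entry of\/
$\bigl[\prod_{\be\in\Phi^+}x_\be(a_\be)\bigr]$ is $ca_\al$, provided that
$a_\be=0$ whenever $\height(\be)<\height(\al)$.
\end{enumerate}
\end{Prop}
\begin{proof}
The centre of $G$ lies in the maximal torus, and the quotient by it is a
direct product of split simple adjoint groups.
We embed each factor as a closed subgroup of a projective linear group.

A classical factor of rank $r$ is one of $\PGL_{r+1}$, $\SO_{2r+1}$,
$\PGSp_{2r}$, and the identity component of $\PGO_{2r}$, in every
characteristic \cite[\S25]{KMRT}.
We use its natural projective representation.
In the last three cases the basis is indexed by $1,\dots,r,0,-r,\dots,-1$,
with $0$ omitted in even degree, and the forms are $y_0^2+\sum y_py_{-p}$,
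$\sum y_p\wedge y_{-p}$, and $\sum y_py_{-p}$.
Up to rescaling $a$, each root element is then one of
$$
  I+aE_{pq},\qquad I+a(E_{pq}\pm E_{-q,-p}),\qquad
  I+a(E_{0,-p}-2E_{p0})-a^2E_{p,-p},
$$
where the $E_{pq}$ are matrix units.
We identify the factor with its model so that the torus is diagonal and the
positive root elements are upper triangular.
For an exceptional factor we use the action on its Lie algebra, which has
dimension at most $248$, with a basis of weight vectors in order of decreasing
height.
This gives $d=O(\ell)$, part~(a), and the bound on the number of entries
in~(b).

For $p$ and $q$ in the same block, the torus acts on $E_{pq}$ by conjugation
through a character $\ga_{pq}$, which in every case is a sum of at most two
roots.
The relation $tx_\be(a)t^{-1}=x_\be(\be(t)a)$ holds over the algebraic closure
of $\F$.
Hence a monomial $\prod a_\be^{k_\be}$ can occur in the $(p,q)$ entry of
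$[\prod x_\be(a_\be)]$ only if $\sum k_\be\be=\ga_{pq}$.
In the same way, for any root $\al$, a nonzero off-diagonal entry of
$[x_\al(a)]$ is $ca^k$ with $k\al=\ga_{pq}$.
Comparing lengths gives $k\le2\sqrt3$, which proves~(b).
Some entry has $k=1$ and $c\ne0$, because $a\mapsto[x_\al(a)]$ is a closed
embedding and so has nonzero derivative at $0$.
At this position $\ga_{pq}=\al$.
Now (c) follows, since an expression for $\al$ as a sum of two or more
positive roots involves only roots of smaller height.
\end{proof}

Fix this homomorphism.
By (b), multiplying a matrix on either side by $[x_\al(a)]$ changes only
$O(1)$ rows or columns.
Therefore \emph{a matrix for $g$ can be multiplied on either side by a root
element, or by $\sd_i^{\pm1}$, in $O(\ell)$ operations}.
The proviso in (c) is empty when $\al$ is simple.
Therefore \emph{the coordinate $a_{\al_i}$ of $u\in U$ can be read from any
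matrix $A$ for $u$}: it is $A_{pq}/(cA_{qq})$.

\section{Computing in the normaliser of the torus}\label{S-norm}
An element of $T$ is determined by its values on any generating set of the
character lattice $X$.
We choose a generating set that keeps all exponents bounded.

\begin{Prop}\label{P-char}
The lattice $X$ has generators $\chi_1,\dots,\chi_{n+\ell}$ such that
$\chi_j=\al_j$ for $j\le\ell$, all the integers
$\langle\chi_j,\al_i^\vee\rangle$ have absolute value at most $3$, and they
vanish for $j>2\ell$.
\end{Prop}
\begin{proof}
Let $X_0$ consist of the characters orthogonal to all coroots.
Then $X/X_0$ is free of rank $\ell$, so $X$ has a basis
$\lambda_1,\dots,\lambda_n$ with $\lambda_j\in X_0$ for $j>\ell$.
Fix a $W$-invariant inner product on $X\otimes\R$.
For $j\le\ell$, replace $\lambda_j$ by a shortest vector in
$\lambda_j+\Z\Phi$.
The inequalities $|\lambda_j\pm\al_i|^2\ge|\lambda_j|^2$ then say that
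$|\langle\lambda_j,\al_i^\vee\rangle|\le1$.
Take the generators $\al_1,\dots,\al_\ell,\lambda_1,\dots,\lambda_n$.
\end{proof}

Each $m\in N$ is uniquely $\wdot t$ with $w\in W$ and $t\in T$.
We store $t$ as the list of field elements $\chi_j(t)$, and $w$ as the list of
integers $h_j=\height(w\al_j)$.
The latter is the familiar numbers game \cite[Section~4.3]{BB}.
Note that $w\al_i>0$ exactly when $h_i>0$, and that multiplying $m$ on the
right by an element of $T$ takes $O(n)$ operations.

\begin{Prop}\label{P-norm}
These lists determine $m=\wdot t$.
We can replace $m$ by $m\al_i^\vee(c)$ or by $m\sd_i^{\pm1}$ in $O(\ell)$
operations, find a reduced expression for $w$ in $O(\ell^3)$ operations, and
invert $m$ in $O(n+\ell^3)$ operations.
\end{Prop}
\begin{proof}
Replacing $w$ by $ws_i$ replaces each $h_j$ by
$h_j-\langle\al_j,\al_i^\vee\rangle h_i$.
Do this repeatedly, always choosing an $i$ with $h_i<0$.
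By (F2) we reach the identity after $O(\ell^2)$ steps, and the indices used,
read backwards, give a reduced expression for $w$.
In particular the lists determine $m$.

Right multiplication by $\al_i^\vee(c)$ multiplies $\chi_j(t)$ by
$c^{\langle\chi_j,\al_i^\vee\rangle}$, which takes $O(\ell)$ operations in all
by Proposition~\ref{P-char}.
Since $\sd_i^{-1}t\sd_i=t\,\al_i^\vee(\al_i(t)^{-1})$ and
$\sd_i^2=\al_i^\vee(-1)$, it follows from (F2) that
$$
  \wdot t\,\sd_i=\dot{z}\,t\,\al_i^\vee\bigl(\varepsilon\,\al_i(t)^{-1}\bigr),
$$
where $z=ws_i$ and $\varepsilon=\pm1$ is the sign of $h_i$.
The value $\al_i(t)$ is in the stored list, so this also takes $O(\ell)$
operations.
The same holds for $\sd_i^{-1}=\sd_i\al_i^\vee(-1)$.
Finally, $m^{-1}=t^{-1}\wdot^{-1}$ is obtained from $t^{-1}$ by $O(\ell^2)$
such multiplications.
\end{proof}

\section{The normal form and its analysis}\label{S-analysis}
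The \emph{normal form} of $g\in G(\F)$ is the pair
$$
  \bigl([g],\,\nu(g)\bigr),
$$
with $\nu(g)$ stored as in Section~\ref{S-norm}.
It determines $g$.
Indeed, if $[g']=[g]$, then $g'=gt$ with $t\in T$.
As $T$ normalises $U$, we have $\nu(g')=\nu(g)t$, and so $\nu(g')=\nu(g)$
forces $t=1$.

\subsection{Unipotent factors}
The other two factors in the Bruhat decomposition are recovered by linear
algebra.

\begin{Prop}\label{P-ldu}
Given the normal form $([g],m)$, we can find in $O(\ell^3)$ operations
matrices for elements $u_1,u_2\in U$ such that $g=u_1mu_2$ and
$m^{-1}u_1m\in U^-$.
\end{Prop}
\begin{proof}
Let $m=\wdot t$, and take any expression for $g$ in $UmU$.
Expand its left factor by (F1), putting the roots $\be$ with $w^{-1}\be>0$
last.
The terms for these roots can be moved across $m$ into the right factor.
So $u_1$ and $u_2$ exist, and
$$
  \wdot^{-1}g=v\,t\,u_2,\qquad\text{where } v=\wdot^{-1}u_1\wdot\in U^-.
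$$
Compute a matrix for $\wdot^{-1}g$, using a reduced expression for $w$.
By Proposition~\ref{P-mat}(a), this matrix is $[v]\,D\,[u_2]$, with $[v]$
lower unitriangular, $D$ invertible and diagonal, and $[u_2]$ upper
unitriangular.
A matrix has at most one factorisation of this shape, and Gaussian elimination
without row exchanges finds it in $O(d^3)$ operations.
This gives $[u_2]$ and $[v]$, and hence a matrix for $u_1=\wdot v\wdot^{-1}$.
Each multiplication by $\wdot^{\pm1}$ consists of $O(\ell^2)$ steps of cost
$O(\ell)$.
\end{proof}

\subsection{The monomial factor of a product}
Algorithm~\ref{A-mult} absorbs the letters of $\nu(g')$ into $\nu(g)$ one at a
time.
The variable $m\in N$ is stored as in Section~\ref{S-norm}, and the variable
$u\in U$ is stored as a matrix.

\begin{algorithm}
\begin{algorithmic}
\REQUIRE The normal forms of $g$ and $g'$.
\ENSURE The monomial factor $\nu(gg')$.
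\STATE write $g=u_1\nu(g)u_2$ and $g'=u_1'\nu(g')u_2'$ by
  Proposition~\ref{P-ldu}
\STATE write $\nu(g')=\sd_{i_1}\cdots\sd_{i_k}t'$ by Proposition~\ref{P-norm}
\STATE $m:=\nu(g),\quad u:=u_2u_1'$
\FOR{$i:=i_1,\dots,i_k$}
  \STATE let $a$ be the coordinate $a_{\al_i}$ of $u$, and let $w$ be the
    image of $m$ in $W$
  \STATE $u:=\sd_i^{-1}\,x_i(-a)\,u\,\sd_i$
  \IF{$a=0$ \textbf{or} $w\al_i>0$}
    \STATE $m:=m\,\sd_i$
  \ELSE
    \STATE $m:=m\,\al_i^\vee(-a),\quad u:=x_i(-a^{-1})\,u$
  \ENDIF
\ENDFOR
\RETURN $mt'$
\end{algorithmic}
\caption{Monomial factor of a product}
\label{A-mult}
\end{algorithm}

\begin{Prop}\label{P-mult}
Algorithm~\ref{A-mult} returns $\nu(gg')$ in $O(n+\ell^3)$ operations.
\end{Prop}
\begin{proof}
We show that, after $j$ passes through the loop,
\begin{equation}\label{E-inv}
  u\in U\qquad\text{and}\qquad
  gg'\in U\,m\,u\,\sd_{i_{j+1}}\cdots\sd_{i_k}\,t'\,U.
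\end{equation}
This is clear for $j=0$.
Assume it for some $j<k$, and put $i=i_{j+1}$.
Expand $u$ by (F1) with $\al_i$ first.
Then $x_i(-a)u$ is a product of root elements for roots in
$\Phi^+\setminus\{\al_i\}$.
As $s_i$ permutes these roots, the element $u^*=\sd_i^{-1}x_i(-a)u\sd_i$ lies
in $U$, and
$$
  m\,u\,\sd_i=m\,x_i(a)\,\sd_i\,u^*.
$$
If $a=0$ or $w\al_i>0$, then $mx_i(a)m^{-1}\in U$, and so
$$
  U\,m\,u\,\sd_i=U\cdot m\sd_i\cdot u^*.
$$
Otherwise $a\ne0$ and $w(-\al_i)>0$.
Then $mx_{-i}(a^{-1})m^{-1}\in U$, and \eqref{E-sl2} gives
$$
  U\,m\,u\,\sd_i=U\cdot m\al_i^\vee(-a)\cdot x_i(-a^{-1})u^*.
$$
In each case the last two factors are the new values of $m$ and $u$, so
\eqref{E-inv} is preserved.
When the loop ends, $gg'\in Umut'U=Umt'U$, and therefore $\nu(gg')=mt'$.

The three lines before the loop take $O(n+\ell^3)$ operations, and the last
line takes $O(n)$.
There are $k=O(\ell^2)$ passes.
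Each takes $O(\ell)$ operations, by the remarks after Proposition~\ref{P-mat}
and by Proposition~\ref{P-norm}.
\end{proof}

\subsection{Proof of Theorem~\ref{T-main}}
A normal form has $O(n+\ell^2)$ entries, and two elements are equal exactly
when their entries agree.
The matrices $[gg']$ and $[g^{-1}]$ are obtained from $[g][g']$ and $[g]^{-1}$
by rescaling each block, in $O(\ell^3)$ operations altogether.
Proposition~\ref{P-mult} gives $\nu(gg')$ in $O(n+\ell^3)$ operations.
Finally $\nu(g^{-1})=\nu(g)^{-1}$ by (F3), and Proposition~\ref{P-norm}
computes this within the same bound.
\qed

\section{Conversion to and from Bruhat form}\label{S-conv}
In \cite{CMT,CHM}, an element is kept in \emph{Bruhat form} $g=ut\wdot u'$,
where $t\in T$, and $u,u'\in U$ are words in root elements with
$\wdot u'\wdot^{-1}\in U^-$.
We take the roots in these words in a fixed order of nondecreasing height, and
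store $t$ as in Section~\ref{S-norm}.

\begin{Prop}\label{P-conv}
Conversion between the normal form and the Bruhat form takes $O(n+\ell^3)$
operations in either direction.
\end{Prop}
\begin{proof}
Suppose that the Bruhat form is given.
Then $\nu(g)=t\wdot$ is found by Proposition~\ref{P-norm}.
The $p$th diagonal entry of $[t]$ is $\ga_{pq}(t)$, where $q$ is the first
index in the block of $p$.
As $\ga_{pq}$ is a sum of at most two roots, this entry is a product of
$O(\ell)$ factors $\al_i(t)^{\pm1}$.
A matrix for $g$ now results from $O(\ell^2)$ multiplications by root elements
and elements $\sd_i$.

Conversely, suppose that $([g],m)$ is given.
Apply Proposition~\ref{P-ldu} to $g^{-1}$ and invert the result.
This yields matrices for $u,u'\in U$ with $g=umu'$ and $mu'm^{-1}\in U^-$.
Proposition~\ref{P-norm} gives a reduced expression for the image $w$ of $m$,
and then $t=m\wdot^{-1}$.
To write $u$ as a word, run through the positive roots $\al$ in order.
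For each one, read off $a_\al$ by Proposition~\ref{P-mat}(c) and replace $u$ by
$x_\al(-a_\al)u$.
This takes $O(\ell)$ operations per root.
Treat $u'$ in the same way.
\end{proof}

\noindent The Bruhat form is unique and has $O(n+\ell^2)$ entries, so all the
bounds of Theorem~\ref{T-main} hold for it as well.

\end{document}
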